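\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem*{question}{Question}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Reg}{{\rm Reg}}
\newcommand{\Fr}{{\rm Fr}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\mult}{{\rm mult}}
\newcommand{\g}{\mathfrak{g}}

\title[No invariant foliation after any rotation]{Rational maps with equal dynamical degrees and no invariant foliation after any rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a cubic rational map of $\CP^2$ whose composition with \emph{every} automorphism has equal dynamical degrees and no invariant foliation, and similar maps in all dimensions. For an arbitrary nonlinear dominant rational map of $\CP^k$, $k\geq 2$, we rule out invariant foliations for a dense \emph{Zariski open} set of automorphisms. Both results cover all iterates and all rational geometric structures.
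\end{abstract}

\maketitle

\section{Introduction}

The dynamical degrees of a dominant rational map $f:\CP^k\dashrightarrow\CP^k$ are
\[
\lambda_p(f):=\lim_{n\to\infty}\|(f^n)^*:H^{p,p}(\CP^k)\to H^{p,p}(\CP^k)\|^{1/n},\qquad 0\leq p\leq k,
\]
and $f$ is {\em cohomologically hyperbolic} when their maximum is attained only once. The simplest maps without this property preserve a fibration, and Guedj \cite{G} asked whether all of them do.

Negative answers were found by Bedford, Cantat and Kim \cite{BCK} in dimension three and by Kaschner, P\'erez and Roeder \cite{KPR} in dimension two. As in \cite{KPR}, call $A\circ f$ a {\em rotation} of $f$ when $A\in\PGL(k+1,\C)$. Two results on rotations are our starting point.
{\renewcommand{\labelenumi}{\alph{enumi})}
\begin{enumerate}
\item The main theorem of \cite{KPR} gives a quadratic map $\varphi$ of $\CP^2$ such that $\varphi$, and a Baire generic rotation of $\varphi^4$, have $\lambda_1=\lambda_2$ and no iterate preserving a foliation.
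\item Diller, Liu and Roeder \cite[Thm.~B]{DLR}, answering a question of Favre, considered any plane map with equal algebraic and topological degrees $\geq2$. Its rotations have $\lambda_1=\lambda_2$ and no invariant foliation for $A$ outside a countable union of proper algebraic subsets.
\end{enumerate}}
Both statements allow a dense set of exceptions. We show that for suitable maps there are no exceptions, and that for every nonlinear map the rotations preserving a foliation lie in a single proper algebraic subset.

We also exclude more than foliations. A {\em differential invariant} of $f$ is a non-constant $f$-invariant rational function on a bundle of frames of some finite order; see \S\ref{SEC:BACK}. A map without differential invariants preserves no fibration, foliation, distribution or web of any dimension $0<p<k$, and no meromorphic volume form, affine connection or projective connection. In the language of \cite{CD}, its Galois groupoid is as large as possible.

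\begin{theo}\label{THM:MAIN}
Let $\chi:\CP^2\dashrightarrow\CP^2$ send $[X:Y:Z]$ to
\[
[(X+Y)(Z^2-XY):(Y+Z)(X^2-YZ):Y(X^2+Z^2-XY-YZ)].
\]
For every $A\in\PGL(3,\C)$ we have $\lambda_1(A\circ\chi)=\lambda_2(A\circ\chi)=3$, and no iterate of $A\circ\chi$ has a differential invariant. In particular, no iterate preserves a singular holomorphic foliation.
\end{theo}

Three is the least possible degree, and all larger degrees and all dimensions occur.

\begin{theo}\label{THM:RANGE}
{\rm(i)} For each $k\geq2$ there is a rational map of $\CP^k$ with integer coefficients, every rotation of which has $\lambda_p=\binom kp k^p$ for all $p$ and no iterate with a differential invariant. The largest of these degrees are $\lambda_{k-1}=\lambda_k=k^k$, so no rotation is cohomologically hyperbolic.

{\rm(ii)} For each $d\geq3$ there is a rational map of $\CP^2$ of degree $d$, every rotation of which has $\lambda_1=\lambda_2=d$ and no iterate with a differential invariant.

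{\rm(iii)} Every quadratic map of $\CP^2$ with $\lambda_2=2$ has a rotation that preserves a pencil of lines.
\end{theo}

By (iii), a statement about all maps must leave out some rotations.

\begin{theo}\label{THM:OPEN}
Let $k\geq 2$ and let $f:\CP^k\dashrightarrow\CP^k$ be any dominant rational map of degree at least $2$. There is a non-empty Zariski open set $U\subset\PGL(k+1,\C)$ such that, for all $A\in U$, no iterate of $A\circ f$ has a differential invariant.
\end{theo}

This applies to $\varphi$ and to $\varphi^4$. The hypothesis on the degree is necessary, since linear maps preserve pencils of hyperplanes. Theorem~\ref{THM:OPEN} makes no assertion about the dynamical degrees of the rotations.

Surface maps with invariant foliations or webs were classified by Favre and Pereira \cite{FP,FP2}, and generic quadratic birational maps were studied by Cerveau and D\'eserti \cite[\S4.2]{CeD}. For holomorphic endomorphisms, Zhang \cite{Z} recently proved a different rigidity property, triviality of centralizers, on a Zariski open set. Our proofs do not rely on these results.

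The proofs go as follows. A differential invariant of an iterate always produces a twisted differential form that the map itself preserves up to factors of its Jacobian. For $\chi$, which comes from projecting a cubic surface, the branch curve is incompatible with such a form, wherever $A$ places it. For an arbitrary $f$, a strongly contracting $A$ excludes the forms of any one degree. To pass from countably many conditions to finitely many, we bound the degree. A form of large degree must vanish to high order at a critical value, hence along its whole orbit, and this forces the orbit into a hypersurface of small degree. Transporting singularities along orbits is the idea of \cite{KPR}, and strongly contracting rotations appear in \cite{DV,DLR}.

We do not determine the exceptional set in Theorem~\ref{THM:OPEN} exactly.

\begin{question}
Is the set of $A$ for which some iterate of $A\circ f$ preserves a foliation always Zariski closed? Does it always have codimension at least two?
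\end{question}

The reduction to forms is in \S\ref{SEC:BACK}. We describe $\chi$ in \S\ref{SEC:STRUCTURE}. In \S\ref{SEC:PROOF1} we prove Theorem~\ref{THM:MAIN} and extract a criterion, which is used for Theorem~\ref{THM:RANGE} in \S\ref{SEC:PROOF2}. Theorem~\ref{THM:OPEN} is proved in \S\ref{SEC:PROOF3}, which depends only on \S\ref{SEC:BACK}.

\section{Background}\label{SEC:BACK}

{\bf Conventions.} Throughout, $k\geq2$ and $f:\CP^k\dashrightarrow\CP^k$ is dominant of degree $d\geq2$, with a lift $F=(F_0,\dots,F_k)$ to $\C^{k+1}$ whose components have no common factor. The Jacobian $J=\det DF$ has degree $(k+1)(d-1)$, and $J_1,\dots,J_l$ are its distinct irreducible factors. On $\Reg(f):=\{J\neq0\}$ the map $f$ is defined and locally biholomorphic. Rotations do not change $\Reg(f)$, or $J$ up to a constant. We use the same letter for an automorphism and a linear lift of it. ``General'' means ``in a non-empty Zariski open set''.

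Let $\Fr_r$ be the variety of $r$-jets at $0$ of local biholomorphisms $p:(\C^k,0)\to\CP^k$. It is a principal bundle over $\CP^k$, trivial on affine charts, under the group $G_r$ of $r$-jets of biholomorphisms of $(\C^k,0)$. A {\em differential invariant} of $f$ is a non-constant $\phi\in\C(\Fr_r)$, for some $r$, with $\phi(f\circ p)=\phi(p)$. For example, reading an invariant foliation or distribution in the frame $p$ gives a non-constant invariant rational map from $\Fr_1$ to a Grassmannian, and hence a differential invariant. For a web one uses a symmetric power of the Grassmannian. For a volume form or a connection one uses its coefficients in the frame.

Let $V_{q,m}:=H^0(\CP^k,\Omega^q(m))$. Its elements are the polynomial $q$-forms on $\C^{k+1}$ that are homogeneous of degree $m$, with each $dx_i$ of degree one, and whose contraction with the Euler field $\mathcal E$ is zero. For $q\geq1$ and $m\leq q$ we have $V_{q,m}=0$. An {\em eigenform} of $f$ is a non-zero $\omega\in V_{q,m}$, with $0\leq q\leq k-1$ and $m\geq1$, such that
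\begin{equation}\label{EQN:EIGEN}
F^*\omega=c\,J_1^{e_1}\cdots J_l^{e_l}\,\omega,\qquad c\in\C^*,\ e_i\in\mathbb Z.
\end{equation}
We call a non-empty hypersurface $S$ {\em invariant} if, for $x\in\Reg(f)$, we have $x\in S$ exactly when $f(x)\in S$. Its reduced equation is then an eigenform with $q=0$. Conversely, the codimension one part of the zero set of an eigenform is empty or invariant. An invariant distribution of codimension $q$ is defined by a form in some $V_{q,m}$ without zeros in codimension one, and this is also an eigenform.

We need two classical facts and one theorem.
\begin{itemize}
\item[(F1)] A local biholomorphism of $\CP^k$ that sends $p$-planes to $p$-planes, for one $p$ with $0<p<k$, is projective linear. Indeed, taking intersections, it sends lines to lines.
\item[(F2)] Let $T$ be the tangent bundle of $\CP^k$. A holomorphic section of $T^{\otimes a}\otimes(T^*)^{\otimes b}$ is zero if $a<b$, and is $\GL(T_x)$-invariant at each $x$ if $a=b$. This is Bochner's principle \cite[Ch.~III, \S1]{Ko} for the Fubini--Study metric, which is K\"ahler--Einstein with positive curvature and holonomy ${\rm U}(k)$.
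\end{itemize}

\begin{theo}[Waldschmidt \cite{W}, Skoda \cite{Sk}]\label{THM:WS}
If a non-zero polynomial of degree at most $m$ vanishes to order at least $s\geq1$ at each point of a finite subset of $\C^k$, then this subset lies on a hypersurface of degree at most $km/s$.
\end{theo}

The proof of the next lemma follows the pattern of Cartan's classification of irreducible pseudogroups; see \cite{SS}.

\begin{lemm}\label{LEM:CRITERION}
If $f$ has no eigenform, then no iterate of $f$ has a differential invariant.
\end{lemm}

A {\em finite model} of $f$ is a smooth projective variety $\Gamma$ with a birational morphism $\pi:\Gamma\to\CP^k$ and a finite morphism $\rho:\Gamma\to\CP^k$ such that $f=\rho\circ\pi^{-1}$. We then write $H$ and $L$ for the pullbacks of the hyperplane class by $\pi$ and $\rho$, $R$ for the ramification divisor of $\rho$, and $B=\rho(R)$ for the branch hypersurface.

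\begin{lemm}\label{LEM:DEGREES}
If $f$ has a finite model, then $\lambda_p(A\circ f)=L^p\cdot H^{k-p}$ for all $A$ and $p$.
\end{lemm}

\begin{proof}[Proof of Lemma \ref{LEM:CRITERION}]
There is no invariant hypersurface, so every $f$-invariant rational function on $\CP^k$ is constant. If $f^n$ has a differential invariant, then one of the elementary symmetric functions of its pullbacks by ${\rm id},f,\dots,f^{n-1}$ is a differential invariant $\phi\in\C(\Fr_r)$ of $f$. We may assume $r\geq2$.

We first turn $\phi$ into a reduction of structure group. For general $p$, put $\phi_p(\gamma)=\phi(p\circ\gamma)$ for $\gamma\in G_r$. Writing $\phi$ as a quotient of regular functions on $\C^k\times G_r$, we find a finite-dimensional space $W\subset\C[G_r]$, stable under left translations, such that each $\phi_p$ is a quotient of two elements of $W$. Then
\[
p\mapsto\{(a,b)\in W\oplus W: a=\phi_p\, b\}
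\]
is a non-constant, $f$-invariant, $G_r$-equivariant rational map to a Grassmannian. A $G_r$-invariant rational function on the closure of its image gives an $f$-invariant function on $\CP^k$, so is constant. By Rosenlicht's theorem that rational invariants separate general orbits \cite{PV}, this closure has a dense orbit. Let $K\neq G_r$ be the stabilizer of a point of that orbit. We obtain an $f$-invariant rational section of $\Fr_r/K$, and so of $\Fr_r/K'$ for each algebraic subgroup $K'\supset K$.

If $G_r/K'$ is affine, this section is holomorphic everywhere. Otherwise, being locally given by rational functions, it would fail to be holomorphic exactly along a hypersurface, and this hypersurface would be invariant.

Let $K_j$ be the image of $K$ in $G_j$, where $G_1=\GL_k$. If $K_1$ acts reducibly on $\C^k$, there is an invariant distribution, hence an eigenform. So $K_1$ is irreducible, and therefore reductive. Then $\GL_k/K_1$ is affine, and $T$ has a holomorphic reduction to $K_1$. A $K_1$-equivariant projection $\mathfrak{gl}_k\to{\rm Lie}\,K_1$ defines a holomorphic section of ${\rm End}({\rm End}\,T)$, so ${\rm Lie}\,K_1$ is an ideal by (F2). If $K_1\neq\GL_k$, its identity component is thus ${\rm SL}_k$ or consists of scalars. Since $\CP^k$ is simply connected, $T$ reduces to this component. In both cases $k$ divides $c_1(T)=k+1$, which is false. Hence $K_1=\GL_k$.

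Let $\g_j$ be the space of vector fields on $\C^k$ with homogeneous coefficients of degree $j+1$. For $j\geq1$ it is the sum of two non-isomorphic irreducible $\GL_k$-modules: the divergence-free fields $\g_j'$ and the multiples $\g_j''$ of the radial field. We have $G_2=\GL_k\ltimes\g_1$.

Suppose $K_2\neq G_2$. The submodule $K_2\cap\g_1$ then lies in $\mathfrak m=\g_1'$ or $\mathfrak m=\g_1''$, and the image of $K_2$ in $G_2/\mathfrak m$ is a copy of $\GL_k$. It centralizes its element above $2\,{\rm id}$, which is conjugate to $2\,{\rm id}$. So after conjugation $K_2\subset\GL_k\ltimes\mathfrak m$. The quotient of $G_2$ by this group is an affine space, so the corresponding section is holomorphic. If $\mathfrak m=\g_1'$, it is a holomorphic connection on the canonical bundle, which cannot exist because $c_1(T)\neq0$. If $\mathfrak m=\g_1''$, it is a holomorphic projective connection. It differs from the standard one by a section of $T\otimes(T^*)^{\otimes2}$, so the two agree by (F2). Then $f$ locally preserves lines, contradicting (F1). Hence $K_2=G_2$.

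Finally, for $j\geq 1$ the brackets
\[
[u_2^2\partial_2,u_2^{j+1}\partial_1]=(j+1)u_2^{j+2}\partial_1,\qquad
[u_2^2\partial_2,u_1u_2^{j}\partial_1]=j\,u_1u_2^{j+1}\partial_1
\]
show that $[\g_1,\g_j]=\g_{j+1}$. The kernel of $G_r\to G_1$ is therefore a nilpotent group with abelianization $\g_1$. Its intersection with $K$ surjects onto $\g_1$, so is the whole kernel. Thus $K=G_r$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LEM:DEGREES}]
Replacing $\rho$ by $A\circ\rho$, we may assume $A={\rm id}$. Note that $\rho$ is flat. Starting from $\Gamma_1=\Gamma$, we construct varieties $\Gamma_n$ with morphisms $\pi_n$ birational and $\rho_n$ finite and flat, such that $f^n=\rho_n\circ\pi_n^{-1}$. Let $\Gamma_{n+1}$ be the fiber product of $\rho_n$ and $\pi$. It is finite and flat over $\Gamma$, and over a dense open subset of $\Gamma$ it is an open subset of $\Gamma_n$. So it is reduced, irreducible and birational to $\Gamma_n$, and its two projections give $\pi_{n+1}$ and $\rho_{n+1}$. Flat pullback commutes with proper pushforward \cite[Prop.~1.7]{Fu}, so $(f^n)^*=(\pi_n)_*\rho_n^*=(\pi_*\rho^*)^n$. On $H^{p,p}$, the operator $\pi_*\rho^*$ is multiplication by $L^p\cdot H^{k-p}$.
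\end{proof}

\section{Structure of $\chi$}\label{SEC:STRUCTURE}

\subsection{Resolving the indeterminate points}
Put $t_1=Z^2-XY$, $t_2=X^2-YZ$, $t_3=Y^2-ZX$, and
\[
(a_1,a_2,a_3)=(Yt_1,Zt_2,Xt_3),\qquad(b_1,b_2,b_3)=(Xt_1,Yt_2,Zt_3).
\]
Then $\sum a_i=\sum b_i=0$ and $a_1a_2a_3=b_1b_2b_3$. So $[a_1:a_2:b_1:b_2]$ maps $\CP^2$ to the cubic surface
\[
\Gamma:=\{a_1a_2(a_1+a_2)=b_1b_2(b_1+b_2)\}\subset\CP^3.
\]
This map is birational, since $X/Y=b_1/a_1$ and $Y/Z=b_2/a_2$. In the coordinates defined by
\begin{align*}
x_0+x_1&=a_1+a_2,& x_0-x_1&=(a_1-a_2)/\sqrt{-3},\\
x_2+x_3&=-b_1-b_2,& x_2-x_3&=(b_1-b_2)/\sqrt{-3},
\end{align*}
$\Gamma$ is the smooth Fermat surface $\sum x_i^3=0$.

The cubics $a_1,a_2,b_1,b_2$ have no common factor and vanish on the six-point set
\[
\mathcal I:=\{[1:0:0],[0:1:0],[0:0:1]\}\cup\{[1:\zeta:\zeta^2]:\zeta^3=1\}.
\]
Since $9-6=\deg\Gamma$, these base points are simple and there are no others, even infinitely near. The blow-up of $\mathcal I$ thus has a birational morphism to $\Gamma$, which is an isomorphism because both surfaces have Picard number $7$. Let $\pi:\Gamma\to\CP^2$ be the blow-down.

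No conic contains $\mathcal I$. It would have the form $\alpha XY+\beta YZ+\gamma ZX$ with $\alpha\zeta+\beta+\gamma\zeta^2=0$ for all three values of $\zeta$.

\subsection{Resonant dynamical degrees}
We have $\chi=[a_1+b_1:a_2+b_2:a_1+b_2]$. So $\rho:=\chi\circ\pi$ is the projection of $\Gamma$ from the point with Fermat coordinates $[1:1:1:1]$. This point is not on $\Gamma$, so $\rho$ is finite. Since $L\cdot H=L^2=3$, Lemma~\ref{LEM:DEGREES} gives:

\begin{lemm}\label{LEM:RESONANT}
For every $A$, $\lambda_1(A\circ\chi)=\lambda_2(A\circ\chi)=3$.
\end{lemm}

\subsection{Critical and branch curves}

\begin{lemm}\label{LEM:BRANCH}
The divisor $R$ is a smooth irreducible curve, and $\deg B=6$. We have $\rho^*B=2R+R'$ for an irreducible curve $R'$, and no automorphism of $\CP^2$ sends $B$ to $\pi(R')$.
\end{lemm}

\begin{proof}
Put $z=\frac14\sum x_i$, $u_i=x_i-z$ and $p_j=\sum u_i^j$. The target of $\rho$ is the plane $p_1=0$, and $\Gamma$ is given by $4z^3+3p_2z+p_3=0$. So $R$ is cut out by $4z^2+p_2=\sum x_i^2$. At a singular point of $R$ the vectors $(x_i)$ and $(x_i^2)$ would be proportional. The non-zero $x_i$ would then be equal, contradicting $\sum x_i^2=0$. Thus $R$ is a smooth complete intersection of type $(2,3)$, irreducible of genus $4$.

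The branch curve is $p_2^3+p_3^2=0$, and on $\Gamma$ we have
\[
p_2^3+p_3^2=(p_2+4z^2)^2(p_2+z^2).
\]
The curve $R'$ cut out by $p_2+z^2$ is the image of $R$ under $(z,u)\mapsto(-2z,u)$. It follows that the sextic equation of $B$ is reduced and that $\rho^*B=2R+R'$.

Since $R'\sim2L$, the curve $\pi(R')$ is a sextic with a double point at each point of $\mathcal I$. Its genus is $4=10-6$, so it has no other singular point. On the other hand, $B$ is singular at the six points obtained by permuting the entries of $[1:i:-1:-i]$, where $p_2=p_3=0$. These lie on a conic, and $\mathcal I$ does not.
\end{proof}

\section{Proof of non-existence of invariant structures for all rotations of $\chi$}\label{SEC:PROOF1}

Let $f=\chi$ and $g=A\circ f$. By Lemmas~\ref{LEM:CRITERION} and~\ref{LEM:RESONANT}, it suffices to show that $g$ has no eigenform. We keep the letters $k$ and $d$, because the argument will be used again. It is a degree count of the kind used for holomorphic maps in \cite{FP}.

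The divisor of $J$ is $C:=\pi_*R$, so it is reduced and irreducible, of degree $(k+1)(d-1)$. Near a general point of $C$, the map $g$ has the form
\begin{equation}\label{EQN:FOLD}
(u_1,\dots,u_k)\mapsto(u_1^2,u_2,\dots,u_k)
\end{equation}
and sends $C$ to $A(B)$.

Suppose $S$ is an invariant hypersurface. Then $g^*S=S+eC$ for an integer $e$, and taking degrees gives $\deg S=e(k+1)$. So $e\geq1$ and $C$ appears in $g^*S$, which forces $A(B)\subset S$. By (\ref{EQN:FOLD}) it appears with multiplicity two, so $e\leq2$. Therefore
\begin{equation}\label{EQN:BOUND}
\deg B\leq\deg S\leq2(k+1).
\end{equation}
For $\chi$ both ends equal $6$. Hence $S=A(B)$, $e=2$, and $A(B)=f^*B-2C=\pi(R')$. This contradicts Lemma~\ref{LEM:BRANCH}.

An eigenform $\omega\in V_{q,m}$ of $g$ therefore has $q\geq1$ and no zeros in codimension one. Write $F^*A^*\omega=cJ^e\omega$. Taking degrees gives $m=e(k+1)$, so $e\geq1$. Since $\omega$ is non-zero at a general point of $A(B)$, (\ref{EQN:FOLD}) gives $e\leq1$. Thus $e=1$ and $m=k+1$.

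Contraction with ${\rm vol}:=\iota_{\mathcal E}(dx_0\wedge\dots\wedge dx_k)$ identifies $H^0(\bigwedge^{k-q}T)$ with $V_{q,k+1}$. Let $\xi'$ correspond to $A^*\omega$. Since $F^*{\rm vol}$ is a constant multiple of $J\,{\rm vol}$, the equation for $\omega$ says that $f^*\xi'$ is holomorphic. So $\rho^*\xi'$ is holomorphic at a general point of $R$. It is also holomorphic off $R$, hence on all of $\Gamma$.

For $\chi$, this is a non-zero vector field on $\Gamma$. It descends to a vector field on $\CP^2$ vanishing on $\mathcal I$. But $\mathcal I$ contains four points in general position, so that field is zero. This contradiction proves Theorem~\ref{THM:MAIN}. \qed

\bigskip\noindent{\bf Observation:} When $\deg B>2(k+1)$, inequality (\ref{EQN:BOUND}) is already a contradiction. The same argument therefore proves the following.

\begin{theo}\label{THM:CONDITIONS}
Suppose $f:\CP^k\dashrightarrow\CP^k$ has a finite model such that:
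\begin{enumerate}
\item $R$ is reduced and irreducible;
\item $\deg B>2(k+1)$;
\item for $0<p<k$, no non-zero holomorphic $p$-vector field on $\CP^k$ has a holomorphic pullback under $\rho$.
\end{enumerate}
Then no iterate of any rotation of $f$ has a differential invariant.
\end{theo}

\section{Proof of non-existence of invariant structures in other dimensions and degrees}\label{SEC:PROOF2}

\begin{proof}[Proof of Theorem \ref{THM:RANGE}{\rm(i)}]
Let $M$ be a general $k\times(k+1)$ matrix of forms of degree $k$ in $x_0,\dots,x_k$. Integer points are Zariski dense, so $M$ may be chosen with integer coefficients. Put
\[
\Gamma:=\{(x,y)\in\CP^k\times\CP^k:M(x)y=0\},
\]
with projections $\pi$ and $\rho$. By Bertini's theorem, $\Gamma$ is a smooth irreducible intersection of $k$ divisors of class $kH+L$. On $\Gamma$ we get $L^p\cdot H^{k-p}=\binom kpk^p$. In particular $\pi$ is birational, and $f=\rho\circ\pi^{-1}$ has degree $k^2$. It is given by the signed maximal minors $F_0,\dots,F_k$ of $M$.

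We check that $\rho$ is finite. If $k$ forms have infinitely many common zeros in $\CP^k$, one of them vanishes on a positive-dimensional component of the common zero set of the preceding ones. In degree $k$ this imposes at least $k+1$ conditions. For fixed $y$, the linear map $M\mapsto My$ is onto the space of $k$-tuples of forms. So the matrices for which $\rho^{-1}(y)$ is infinite have codimension at least $k+1$, while $y$ has only $k$ parameters. Thus $\rho$ is finite for general $M$, and Lemma~\ref{LEM:DEGREES} gives the dynamical degrees. It remains to verify the conditions of Theorem~\ref{THM:CONDITIONS}.

By adjunction,
\[
R\sim K_\Gamma+(k+1)L\sim(k^2-k-1)H+kL.
\]
This class is ample, so $R$ is connected. In affine charts, $R$ is defined by the determinant of the $k\times k$ matrix $\partial_x(M(x)y)$. At a fixed point $(x,y)$, this matrix takes all values as $M$ varies subject to the linear condition $M(x)y=0$. In the total space of the family, the determinantal divisor is therefore smooth where the corank is one, and the corank is larger only in codimension four. By generic smoothness the same holds for general $M$. So $R$ is a hypersurface that is smooth in codimension one, hence normal. Being connected, it satisfies Condition (1).

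The divisor $\rho^*B-2R$ is effective. It is non-zero, because the intersection numbers above show that $H$ and $L$ are not proportional. Intersecting with $L^{k-1}$ gives
\[
k^k\deg B>2R\cdot L^{k-1}=2(k^2-1)k^k.
\]
As $k^2-1\geq k+1$, Condition (2) holds.

If Condition (3) fails, there are non-zero holomorphic $p$-vector fields $\xi,\xi'$ on $\CP^k$ with
\begin{equation}\label{EQN:FIELDS}
\textstyle(\bigwedge^pDf)\,\xi=\xi'\circ f.
\end{equation}
Work in the charts $x_0=y_0=1$ and multiply by a large power of $F_0$. Then (\ref{EQN:FIELDS}) is a linear system in $(\xi,\xi')$ whose coefficients are polynomial in $M$. So it suffices to find one matrix, however degenerate, with $F_0\neq0$ and only the zero solution. Take the rows
\[
x_0^{k-2}\big(x_0x_iy_i-(x_0^2+x_i^2)y_0\big),\qquad1\leq i\leq k,
\]
for which $f$ is $y_i=x_i+1/x_i$. For $I\subset\{1,\dots,k\}$ with $|I|=p$, equation (\ref{EQN:FIELDS}) reads $\xi'_I\circ f=\xi_I\prod_{i\in I}(1-x_i^{-2})$. Hence $\prod_{i\in I}(y_i^2-4)$ divides $\xi'_I$. The coefficients of a holomorphic $p$-vector field have degree at most $p+1$, so $\xi'=0$ if $p\geq2$. If $p=1$, then $\xi'=\sum c_i(y_i^2-4)\partial_i$. Its quadratic part must be a multiple of the radial field, so again $\xi'=0$. Thus $\xi=0$ as well.
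\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:RANGE}{\rm(ii)}]
By Theorem~\ref{THM:MAIN} we may assume $d\geq4$. Blow up a line $\ell\subset\CP^3$. Let $L$ be the pullback of the hyperplane class and $N$ the class of the proper transforms of the planes through $\ell$. Take a general surface $\Gamma$ in the very ample class $2L+(d-2)N$. It is smooth and irreducible, and on it
\[
L^2=d,\qquad L\cdot N=2,\qquad N^2=0,\qquad K_\Gamma=-L+(d-3)N.
\]
It meets the exceptional divisor $\ell\times\CP^1$ transversally in a smooth irreducible curve of bidegree $(2,d-2)$. So $\Gamma\to\CP^3$ is finite, birational onto its image, and an immersion off a finite set. Let $\rho$ be its composition with the projection from a general point $o$. Then $\rho$ is finite and $L$ is ample.

We next construct $\pi$. The pencil $|N|$ makes $\Gamma$ a conic bundle with $8-K_\Gamma^2=3d-4$ singular fibers, each a pair of lines. Contracting one line $E_i$ in each pair exhibits $\Gamma$ as the blow-up of a Hirzebruch surface $\mathbb F_e$ at $3d-4$ points. Let $\sigma$ be a section with $\sigma^2=-e$. The intersection numbers give
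\[
L=2\sigma+(d-1+e)N-\textstyle\sum E_i.
\]
By ampleness, fewer than $d-1-e$ of the points lie on $\sigma$, so some point does not. Contracting the other line in its fiber instead changes $e$ to $|e-1|$. We may therefore assume $e=1$. Contracting $\sigma$ then gives $\pi:\Gamma\to\CP^2$ with $H=\sigma+N$ and $L\cdot H=d$. So $f=\rho\circ\pi^{-1}$ has degree $d$, and by Lemma~\ref{LEM:DEGREES} its rotations have $\lambda_1=\lambda_2=d$.

As $o$ varies, the divisors $R\sim2L+(d-3)N$ form a linear system with finite base locus, which defines the Gauss map. If the Gauss image were not a surface, $\Gamma$ would be covered by proper transforms $D$ of lines. These would have $K_\Gamma\cdot D\leq-2$, whereas $K_\Gamma\cdot D=-1+(d-3)N\cdot D\geq-1$. So Bertini's theorem gives Condition (1).

A general plane through $o$ cuts the image of $\Gamma$ in an irreducible curve of degree $d$, and $o$ is a general point of that plane. By biduality, no line through $o$ is tangent to this curve twice. So $R\to B$ is birational, and $\deg B=L\cdot R=4d-6>6$. This is Condition (2).

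At least $2d-1$ of the blown-up points lie off $\sigma$, and they give distinct points of $\CP^2$. Since $L$ is ample and $L\cdot H=d$, no $d$ of them are collinear. A holomorphic vector field on $\Gamma$ descends to one on $\CP^2$ vanishing at all of them. The zeros of a non-zero vector field on $\CP^2$ lie in the union of a line and a point, which contains at most $d$ of our points. So Condition (3) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:RANGE}{\rm(iii)}]
The net of conics defining $f$ has two simple base points, possibly infinitely near. They determine a line $\ell$, on which the net cuts a fixed divisor. So the conics of the net containing $\ell$ form a pencil, whose moving part is a pencil of lines. Thus $f$ pulls back the pencil of lines through some point $y$ to the pencil through some point $x$. Any $A$ with $A(y)=x$ has the required property.
\end{proof}

\section{Proof of non-existence of invariant structures for a Zariski open set of rotations}\label{SEC:PROOF3}

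Now $f$ is arbitrary. For a non-zero rational form $\eta$, put
\[
\nu(\eta):=\sum_i\ord_{J_i}(F^*\eta)\deg J_i.
\]
If $\omega\in V_{q,m}$ is an eigenform of $A\circ f$, then $\ord_{J_i}(F^*A^*\omega)\geq e_i$ and $\sum e_i\deg J_i=(d-1)m$. Hence
\begin{equation}\label{EQN:NU}
\nu(A^*\omega)\geq(d-1)m.
\end{equation}
We use this inequality first to exclude each pair $(q,m)$, and then to bound $m$.

\subsection{Forms of a fixed degree}
Given linear coordinates $y_0,\dots,y_k$ on the target, a {\em weight vector} is an eigenvector of the group of diagonal matrices.

\begin{lemm}\label{LEM:WEIGHT}
In general coordinates, every weight vector $\eta\in V_{q,m}$ with $0\leq q\leq k-1$ and $m\geq1$ satisfies $\nu(\eta)<(d-1)m$.
\end{lemm}

\begin{proof}
For $I=\{i_0,\dots,i_{n-1}\}\subset\{0,\dots,k\}$, put $\theta_I=\bigwedge_{j=1}^{n-1}d\log(y_{i_j}/y_{i_0})$. We claim that in general coordinates:
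\begin{itemize}
\item[(a)] each $F_i=y_i\circ F$ is prime to $J$;
\item[(b)] $\nu(\theta_I)<(d-1)|I|$ whenever $2\leq|I|\leq k$;
\item[(c)] no non-zero diagonal vector field on $\CP^k$ has holomorphic pullback under $f$.
\end{itemize}
Property (a) holds because the components of $F$ have no common factor.

Property (b) is a constructible condition on the coordinates, so suppose it fails in general for some $I$ with $|I|=n$. The pullback of $\big(\prod_{i\in I}y_i\big)\theta_I\in V_{n-1,n}$ is then divisible by a polynomial of degree at least $(d-1)n$. The quotient $\omega$ has degree at most $n$, hence exactly $n$. So $d\omega$ has constant coefficients, and $n\omega=\iota_{\mathcal E}d\omega$. Also $\omega=\phi\,F^*\theta_I$ for a rational function $\phi$, so $d\omega=d\phi\wedge F^*\theta_I$ is decomposable. It follows that $\omega$, like $\theta_I$, defines the fibers of a linear projection to $\CP^{n-1}$. As the coordinates were general, a local inverse of $f$ sends general $(k-n+1)$-planes, and by continuity all of them, to planes. This contradicts (F1).

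For (c), let $\mathfrak h\subset\mathfrak{pgl}_{k+1}$ be the Lie algebra of holomorphic vector fields whose pullback is holomorphic. It is a proper subalgebra, since otherwise $Df$ would be surjective wherever $f$ is defined, although $\deg J>0$. If $\mathfrak h\neq0$, its normalizer $K$ is a proper subgroup of the simple group $G=\PGL(k+1,\C)$, and ${\rm Lie}\,K\supset\mathfrak h$. The diagonal torus acts faithfully on $G/K$. A faithful torus action on an irreducible variety has trivial general stabilizer. So a general conjugate of the torus meets $K$ trivially, which gives (c).

Now write a weight vector as $\eta=y^\alpha\theta$ with $|\alpha|=m$, and let $I$ be the support of $\alpha$. Here $\theta$ is a constant linear combination of wedge products of the forms $d\log(y_i/y_j)$ with $i,j\in I$, and $q+1\leq|I|\leq m$. By (a) we have $\nu(\eta)=\nu(\theta)$, which settles the case $q=0$. Also by (a), wedging with such logarithmic forms cannot lower the order of the pullback along any $J_i$. We can obtain $\theta_I$ from $\theta$ by such wedging, so (b) settles the case $|I|\leq k$.

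Let $|I|=k+1$, and suppose $\nu(\theta)\geq(d-1)m$. Then $\nu(\theta)\geq\deg J$. Wedge $\theta$ up to a non-zero logarithmic $(k-1)$-form. This form is $\iota_v\theta_I$ for a diagonal vector field $v\neq0$, and for each $i$
\[
\ord_{J_i}(F^*\theta)\leq\ord_{J_i}\big(F^*(\iota_v\theta_I)\big)\leq\ord_{J_i}(F^*\theta_I)=\ord_{J_i}J.
\]
Since $\nu(\theta)\geq\deg J$, all these inequalities are equalities. So $f^*v$ has no pole along $\{J=0\}$ and is holomorphic, contradicting (c).
\end{proof}

For each $i$, choose a point $p_i\in\{J_i=0\}$ at which $f$ is defined, and put $z_i=f(p_i)$. Fix coordinates as in Lemma~\ref{LEM:WEIGHT}, such that no $z_i$ lies on a coordinate hyperplane and the origin of the chart $u_j=y_j/y_0$ lies in $f(\Reg(f))$. Choose an automorphism $A_0$, sending this origin into $\Reg(f)$, such that
\[
h(u):=f\circ A_0(u)=u+O(|u|^2).
\]
Fix multiplicatively independent real numbers $\mu_1,\dots,\mu_k\in(1,2)$. For $t>0$ let
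\[
\Delta_t(u)=(t\mu_1u_1,\dots,t\mu_ku_k),\qquad A_t=A_0\circ\Delta_t.
\]

\begin{lemm}\label{LEM:FIXED}
For each $(q,m)$, the set $Z_{q,m}$ of all $A$ such that $A\circ f$ has an eigenform in $V_{q,m}$ is a proper Zariski closed subset of $\PGL(k+1,\C)$.
\end{lemm}

\begin{proof}
The exponents in (\ref{EQN:EIGEN}) satisfy $-m\leq e_i\leq dm$, so we may fix $P=\prod J_i^{e_i}$. Proportionality of $F^*A^*\omega$ and $P\omega$ is a closed condition on $(A,[\omega])$. Since $[\omega]$ ranges over a projective space, the corresponding set of $A$ is closed.

Suppose this set contains every $A_t$, with eigenform $\omega_t$. Put $\eta_t=A_t^*\omega_t$, scaled to have norm one. Pulling back the equation for $\omega_t$ by $A_t$ and restricting to the chart gives
\begin{equation}\label{EQN:LOCAL}
\Delta_t^*(\varepsilon\cdot h^*\eta_t)=c_t\eta_t
\end{equation}
near $0$. Here $\varepsilon$ is the multiple of $(F_0^m/P)\circ A_0$ with $\varepsilon(0)=1$. It is holomorphic near $0$ and independent of $t$.

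Decompose $\eta_t=\sum_j\eta_{t,j}$ by degree in $u$, each $du_i$ having degree one. All terms lie in $V_{q,m}$. Along a sequence $t\to0$ we may assume that $\eta_t\to\eta\neq0$ and that the lowest degree $w$ occurring in $\eta_t$ is constant. In degree $w$, equation (\ref{EQN:LOCAL}) reads $\Delta_t^*\eta_{t,w}=c_t\eta_{t,w}$. By the choice of the $\mu_i$, the form $\eta_{t,w}$ is a weight vector and $|c_t|\geq t^w$. In degree $j>w$, (\ref{EQN:LOCAL}) gives $c_t\eta_{t,j}=O(t^j)$, so $\eta_{t,j}\to0$.

Thus $\eta$ is a limit of weight vectors, and is itself one. The conditions $\ord_{J_i}(F^*\eta_t)\geq e_i$ pass to the limit, so $\nu(\eta)\geq(d-1)m$. This contradicts Lemma~\ref{LEM:WEIGHT}.
\end{proof}

\subsection{Bounding the degree}

\begin{lemm}\label{LEM:DENSE}
For some $A$, the forward orbit of each $A(z_i)$ under $A\circ f$ stays in $\Reg(f)$ and is Zariski dense.
\end{lemm}

\begin{proof}
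We take $A=A_t$, with $t$ small and $t\mu_1,\dots,t\mu_k$ multiplicatively independent. The orbit in question is the image under $A_t$ of the orbit of $z_i$ under $g_t=h\circ\Delta_t$. Fix a polydisk $\{|u|<r\}$ containing all $z_i$. For small $t$, the map $A_t$ sends it into $\Reg(f)$, and on it
\[
|g_t(u)-\Delta_t(u)|\leq C_0t^2|u|^2,\qquad|g_t(u)|\leq3t|u|,
\]
with $C_0$ independent of $t$. So the orbits of the $A_t(z_i)$ stay in $\Reg(f)$.

Consecutive terms of the sequence $\Delta_t^{-n}\circ g_t^n$ differ by at most $C_0r^2t(9t)^n$. The limit $\Phi$ is tangent to the identity at $0$, is uniformly $O(t)$-close to it, and satisfies $\Phi\circ g_t=\Delta_t\circ\Phi$. For small $t$, no coordinate of $b=\Phi(z_i)$ is zero.

Suppose a polynomial $Q$ vanishes on the $g_t$-orbit of $z_i$, and write $Q\circ\Phi^{-1}=\sum a_\alpha u^\alpha$ near $0$. Then $\sum a_\alpha b^\alpha(t\mu)^{n\alpha}=0$ for all large $n$. The positive numbers $(t\mu)^\alpha$ are distinct and tend to $0$ as $|\alpha|\to\infty$. If some $a_\alpha$ were non-zero, a single term would dominate as $n\to\infty$. So $Q=0$.
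\end{proof}

The next estimate is a version for forms of an inequality of Tougeron \cite{T}. By $\mult_z\eta$ we mean the least order of vanishing at $z$ of a local coefficient of $\eta$.

\begin{lemm}\label{LEM:MULT}
There is a constant $C$, independent of $q$ and $m$, such that every non-zero $\eta\in V_{q,m}$ satisfies $\nu(\eta)\leq C(1+\max_i\mult_{z_i}\eta)$.
\end{lemm}

\begin{proof}
Use local coordinates at $p_i$ and $z_i$, and let $a=\mult_{p_i}J$. For a holomorphic germ $\phi$ at $z_i$, the chain rule and Cramer's rule give
\[
\mult_{p_i}\big((\partial_j\phi)\circ f\big)\geq\mult_{p_i}(\phi\circ f)-1-a.
\]
If $s=\mult_{z_i}\phi$, some derivative of $\phi$ of order $s$ is a unit. Hence $\mult_{p_i}(\phi\circ f)\leq(a+1)s$. Take for $\phi$ a coefficient of $\eta$ of least order. Wedging $\eta$ with coordinate differentials gives $\phi$ times the coordinate volume form. Therefore
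\[
\ord_{J_i}(F^*\eta)\leq\mult_{p_i}(f^*\eta)\leq(a+1)\,\mult_{z_i}\eta+a.
\]
Multiply by $\deg J_i$ and sum over $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:OPEN}]
Fix an integer $N\geq2Ck$. Let $U_n$ be the set of $A$ such that, for each $i$, the points
\begin{equation}\label{EQN:SEGMENT}
(A\circ f)^j(A(z_i)),\qquad0\leq j\leq n,
\end{equation}
belong to $\Reg(f)$ and do not all lie on a hypersurface of degree at most $N$. This set is Zariski open. By Lemma~\ref{LEM:DENSE} we can fix $n$ for which it is non-empty.

Let $A\in U_n$, and let $\omega\in V_{q,m}$ be an eigenform of $A\circ f$. On $\Reg(f)$ the map $A\circ f$ is locally biholomorphic and the factor in (\ref{EQN:EIGEN}) is a unit. So $\omega$ has the same multiplicity $s_i=\mult_{z_i}(A^*\omega)$ at all the points (\ref{EQN:SEGMENT}). In an affine chart containing these points, the coefficients of $\omega$ are polynomials of degree at most $m$. Theorem~\ref{THM:WS} gives $s_i\leq km/N$. By (\ref{EQN:NU}) and Lemma~\ref{LEM:MULT},
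\[
m\leq(d-1)m\leq\nu(A^*\omega)\leq C\left(1+\frac{km}N\right)\leq C+\frac m2.
\]
Thus $m\leq2C$. By Lemma~\ref{LEM:FIXED}, the set
\[
U:=U_n\setminus\bigcup_{0\leq q<k,\ 1\leq m\leq2C}Z_{q,m}
\]
is Zariski open and non-empty. For $A\in U$ the map $A\circ f$ has no eigenform, and Lemma~\ref{LEM:CRITERION} completes the proof.
\end{proof}

\end{document}
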